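# Hot Electrons and the Best Attainable Accuracy of a Coulomb Blockade Turnstile

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurate an electron turnstile can be made when the hot electrons and holes left in its island relax only by tunneling. For this regime at fixed bias, Liu and Niu found a trapping error that falls as a power of the operation frequency $\nu$. We optimize over all gate waveforms, using the many-body master equation in its periodic steady state, with every charge state retained. For a symmetric device with charging energy $U$ and open-barrier resistance $R$, the smallest error obeys

$$\ln\frac1{\mathcal E_{\min}}\simeq\frac{U}{2k_BT}\left[1-\exp\left(-\frac{k_BT}{2\nu e^2R}\right)\right]$$

to leading order in $U/k_BT$, uniformly in the level spacing $\Delta\le k_BT$. No waveform does better, and an exponentially rising gate ramp attains this exponent. A constant bias leaves an error at least proportional to $\nu$, even in the continuum limit. In the one-electron model with energy dependent couplings, a ramp raises the Liu–Niu exponent $\eta$ to any value below $\eta/(1-\eta)$.

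## 1. Introduction

A turnstile takes one electron from a feeding lead into a Coulomb island and then passes it to a draining lead [1]. A large bias makes the trapping fast, but it also deposits the electron high above the lowest empty level. Unless it loses this energy, the electron can tunnel back.

Liu and Niu [2] analyzed this process for one electron above a frozen Fermi sea, at fixed bias. If the couplings of successive levels grow by a factor $a$, they found a trapping error proportional to $\nu^\eta$, with

$$\eta=\Big(1+\frac{k_BT}{\Delta}\ln a\Big)^{-1}.\tag{1}$$

Their rate equation has the form of the multiple trapping model of dispersive transport [3]. In the continuum limit they found an exponential decay instead, for a single filling of a cold island.

Waveform shaping is an established way to improve pumps. For islands in internal equilibrium, the missed-tunneling and thermal errors are both exponentially small [4], and the drive has been optimized numerically [5] and through counting statistics [6]. Slowed loading is used in tunable barrier devices [7]. Limits relating speed and error are known for single-level and two-state memories [8]. None of these optimizations keeps a nonequilibrium distribution in the island from one cycle to the next.

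The closest work that does so is by Khaymovich and Basko [9]. They solved a kinetic equation for a turnstile with superconducting leads under a square drive, and showed that the current plateau survives far from equilibrium. To our knowledge, the best accuracy over all waveforms has not been determined in the nonequilibrium regime.

In this article we find its leading exponent. Section 2 sets up the model and states the result. Section 3 derives a lower bound on the error for every waveform, and Section 4 constructs a ramp that attains it. Neither derivation factorizes the many-body distribution. Section 5 treats the energy dependent couplings behind Eq. (1), and Section 6 concludes.

## 2. The Turnstile with a Fermi Sea

### 2.1 Modeling the island

Energies are measured in units of $k_BT$. We write $u=U/k_BT\ge1$ and $\delta=\Delta/k_BT\le1$, where $U$ is the separation between successive charging thresholds. The island has levels $\epsilon_j=j\delta$, $-M\le j\le M$, with occupations $n_j=0,1$ and charge

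$$Q=\sum_jn_j-M.$$

The band has width $\Lambda=(2M+1)\delta$, and we assume $M\delta\ge u$.

The two barriers are opened alternately. While barrier $l=L,R$ is open, each level couples to it at the rate $\Delta/e^2R_l$. We measure time in units of $e^2R_l/k_BT$, so the trapping and draining stages last

$$\theta_l=\frac{k_BT}{e^2}\int\frac{dt_{\rm phys}}{R_l},\qquad \Theta=\theta_L+\theta_R.$$

A symmetric device with each barrier open for half a cycle has $\theta_l=k_BT/(2\nu e^2R)$.

Let $\mu(t)$ be the Fermi level of the open lead relative to the island levels. It is set by the gate and may be any periodic function. With $f(x)=1/(1+e^x)$, the standard sequential tunneling rates [10] out of a configuration of charge $Q$ are

$$\text{filling level }j:\ \ \delta\, f(\epsilon_j-\mu+uQ),\qquad \text{emptying level }j:\ \ \delta\, f(\mu-u(Q-1)-\epsilon_j).\tag{2}$$

Inelastic transitions are omitted, as in Section 2 of Ref. [2], except in subsection 3.4. All probabilities refer to the periodic steady state, and $\oint$ denotes an integral over one period. We write $\rho_j(t)=\langle n_j\rangle$, and $I_j(t)$ for the probability flux of electrons tunneling into level $j$.

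Two properties of Eq. (2) are used repeatedly:

- The total tunneling rate out of any configuration is at most $\Lambda$.
- The rates are invariant under the mirror transformation $n_j\to1-n_{-j}$, $Q\to1-Q$, $\mu\to-\mu$. It exchanges electrons with holes, and trapping with draining.

### 2.2 The error and its optimum

Trapping occupies $0<t<\theta_L$, and draining occupies $\theta_L<t<\Theta$. The error is the sum of the trapping and draining errors,

$$\mathcal E=P[Q(\theta_L)\ne1]+P[Q(\Theta)\neq0].$$

We assume $\Lambda\theta_l\ge1$, since a stage shorter than $1/\Lambda$ already gives $\mathcal E\ge1/4$.

Let $\mathcal E_{\min}$ be the infimum of $\mathcal E$ over all waveforms, allowing either barrier to close early. Define

$$K=u\left[\frac1{1-e^{-\theta_L}}+\frac1{1-e^{-\theta_R}}\right]^{-1}.\tag{3}$$

Our main result is

$$\boxed{\;K-C\big(u^{2/3}+\ln\Lambda\big)\ \le\ \ln\frac1{\mathcal E_{\min}}\ \le\ K+2\delta\Theta+\ln(26\Lambda\Theta)\;}\tag{4}$$

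Here and in Section 4, $C$ denotes absolute constants. At fixed $\theta_L,\theta_R$, with $u\to\infty$ and $\ln\Lambda=o(u)$, both sides equal $K[1+o(1)]$, uniformly for $0<\delta\le1$. The symmetric case gives the formula in the abstract.

The following picture motivates the derivations. Suppose trapping ends at bias $W$, and the island is still empty with probability $e^{-x}$ when the bias is $\mu$. An electron entering then has energy up to $\mu$, and it can escape at the end with a thermal factor $e^{-(W-\mu)}$. An error $e^{-K}$ therefore requires $\mu\le W-K+x$. The filling rate is $\dot x\simeq\mu$, so the fastest permitted bias grows exponentially and gives $K=W(1-e^{-\theta})$. Finally, hot electrons and hot holes must share the Coulomb gap, $W_L+W_R=u$.

## 3. The Limit Set by Back Tunneling

### 3.1 What a small error implies about the island

Let $q(t)=P(Q\ne1)$, and let $J(t)$ be the probability flux out of the charge state $Q=1$. Then $\dot q\ge J-\Lambda q$. Integrate over the last interval of length $1/\Lambda$ in the trapping stage. On this interval $q\le3\mathcal E$, and $\int J\,dt\le3\mathcal E$. It therefore contains a time $t_*$ at which $J\le3\Lambda\mathcal E$.

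Put $W_L=\mu(t_*)$ and $W_R=u-W_L$. By Eq. (2),

$$J(t_*)=\delta\sum_j\big[P(n_j{=}1,Q{=}1)f(W_L-\epsilon_j)+P(n_j{=}0,Q{=}1)f(W_R+\epsilon_j)\big].$$

Dropping the condition $Q=1$ adds at most $\Lambda q$. Hence

$$\delta\sum_j\rho_j(t_*)f(W_L-\epsilon_j)+\delta\sum_j[1-\rho_j(t_*)]f(W_R+\epsilon_j)\le6\Lambda\mathcal E.\tag{5}$$

Because levels empty slowly, this constrains the whole cycle. We have $\dot\rho_j\ge I_j-\delta\rho_j$. With $X=\delta\Theta$, periodicity gives

$$\rho_j(t)\le e^X\rho_j(t_*),\qquad \oint I_j\,dt\le(e^X-1)\rho_j(t_*)\le Xe^X\rho_j(t_*).\tag{6}$$

Define

$$\phi(t)=\sum_j[\delta\rho_j(t)+I_j(t)]\,f(W_L-\epsilon_j).$$

Equations (5) and (6) yield

$$\oint\phi\,dt\le12\Lambda\Theta e^X\mathcal E.\tag{7}$$

### 3.2 The speed of trapping

Choose any energy $c\ge0$. In a configuration with $Q=0$, the number of empty levels at or below $c$ equals the number of levels in $[0,c]$ plus the number of electrons above $c$. Each empty level fills at a rate of at most $\delta$.

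The probability $p=P(Q\le0)$ can decrease only through transitions from $Q=0$ to $Q=1$. Separating entries below and above $c$, we obtain

$$-\dot p\le(c+\delta)p+\sum_{\epsilon_j>c}(\delta\rho_j+I_j)\le(c+\delta)p+\big(1+e^{W_L-c}\big)\phi.\tag{8}$$

The second step uses $f(W_L-\epsilon_j)\ge f(W_L-c)$ for $\epsilon_j>c$.

The energy $c$ need not be related to the actual bias, and it may depend on time. We take

$$w=\max(W_L,0),\qquad c(t)=we^{t-\theta_L},\qquad k_L=w(1-e^{-\theta_L}).$$

Then $x(t)=\int_0^tc\,dt'=c(t)-c(0)$ satisfies $x\le k_L$ and $x+w-c=k_L$. Thus $e^x(1+e^{W_L-c})\le2e^{k_L}$.

Multiplying Eq. (8) by $e^{x+\delta t}$ and integrating over the trapping stage gives

$$p(0)\le e^{k_L+X}\Big[p(\theta_L)+2\oint\phi\,dt\Big].$$

Now $p(0)\ge1-\mathcal E$ and $p(\theta_L)\le\mathcal E$. With Eq. (7) and $\Lambda\Theta\ge1$,

$$1\le26\,\Lambda\Theta\,e^{k_L+2X}\mathcal E.\tag{9}$$

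The mirror argument starts from the second sum in Eq. (5) and treats the draining stage. It gives Eq. (9) with $k_L$ replaced by $k_R=\max(W_R,0)(1-e^{-\theta_R})$.

Since $W_L+W_R=u$, Eq. (3) implies that at least one $W_l$ is at most $K/(1-e^{-\theta_l})$. Hence $\min(k_L,k_R)\le K$, and every waveform obeys

$$\mathcal E\ge\frac{e^{-K-2\delta\Theta}}{26\,\Lambda\Theta}.\tag{10}$$

Shortening a stage only raises the right side. This proves the right inequality of Eq. (4).

### 3.3 Power law at fixed bias

Suppose that $\mu$ is constant during trapping and lies within the band, so that $W_L=\mu$. Since $I_j\ge\delta f(\epsilon_j-\mu)[P(Q{=}0)-\rho_j]$,

$$\phi\ge P(Q{=}0)\;\delta\sum_jf(\epsilon_j-\mu)f(\mu-\epsilon_j)\ge\tfrac1{12}P(Q{=}0).$$

The last step holds because at least $1/(2\delta)$ levels lie within unit distance of $\mu$, and each contributes more than $1/6$ to the sum.

We also have $P(Q{=}0)\ge(1-\mathcal E)e^{-\Lambda t}$. Integrating up to $t=1/\Lambda$ and using Eq. (7), we find

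$$\mathcal E\ge\frac{e^{-\delta\Theta}}{230\,\Lambda^2\Theta}.\tag{11}$$

As $\delta\to0$ at fixed resistance, this bound is proportional to $\nu$. The exponential decay found in Ref. [2] for one filling in the continuum limit therefore does not persist under repeated operation. Each level is filled rarely, but it is emptied just as rarely, and hot electrons accumulate.

### 3.4 Slow inelastic relaxation

Now add arbitrary charge conserving transitions. Suppose they remove an electron or a hole from any given level at a physical rate of at most $\gamma$. Equations (5) and (8) are unchanged, and Eq. (6) holds with $X=\delta\Theta+\gamma/\nu$. The same steps give

$$\mathcal E\ge\frac{\delta\,e^{-K-2X}}{26\,\Lambda X}.\tag{12}$$

Thus relaxation slower than the drive, $\gamma\lesssim\nu$, cannot raise the leading exponent above $K$, provided $\ln(1/\delta)=o(u)$.

## 4. Reaching the Limit with a Gate Ramp

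### 4.1 The waveform

In this section we put $W_l=K/(1-e^{-\theta_l})$, so that again $W_L+W_R=u$. Define

$$\kappa=u^{-1/3},\qquad \zeta=6\ln\Lambda,\qquad b=C_0(\kappa^{-2}+\zeta),\qquad h=K-\zeta-b-2/\kappa.$$

The absolute constant $C_0\ge1$ is fixed in subsection 4.3, and no constant $C$ below depends on it. We may assume that $u$ exceeds a large absolute constant and that $h\ge1$. Otherwise the left inequality of Eq. (4) follows from $\mathcal E\le2$.

During trapping we apply

$$\mu(t)=b+\big(W_Le^{-\theta_L}+2/\kappa\big)e^{t}.\tag{13}$$

The barrier is closed when $\mu$ reaches $\mu_f=W_L-\zeta$. The initial bias is $\mu_0=\mu_f-h$, and $\dot\mu=\mu-b\ge2/\kappa$. During draining, $-\mu$ follows the same prescription with $L$ replaced by $R$.

Each ramp fits into its allotted time, because $(\mu_f-b)/(\mu_0-b)\le e^{\theta_l}$. Its duration also lies between $h/u\ge2/\Lambda$ and $\ln u$. We call the resulting period $\Theta'\le2\ln u$.

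Write $W=W_L$, and let $N$ be the number of electrons with $\epsilon_j>W$. Introduce the envelope

$$Z(\mu)=e^{-(1-\kappa)(\mu-\mu_0)},\qquad Z_f=Z(\mu_f)=e^{-(1-\kappa)h}.$$

Let $y$ be the smallest number, not less than one, for which

$$\begin{aligned}
P(Q=0)&\le yZ(\mu(t))&&\text{during trapping},\\
P(Q\le-1)&\le yZ_f/\Lambda^2&&\text{at all times},\\
\delta\langle N\rangle&\le yZ_f&&\text{at all times}.
\end{aligned}\tag{14}$$

This number is finite. We will show that all three inequalities hold with $y$ replaced by $\max(1,y/2)$, which forces $y=1$.

### 4.2 Occupation of the intermediate levels

Consider a level with $\mu_0+1\le\epsilon_j\le W$. Put

$$m=\min(\epsilon_j,\mu_f),\qquad F_j=\oint I_j\,dt,\qquad \bar\rho_j=\max_t\rho_j.$$

We first bound the entries. For $Q\ge1$ during trapping, and for $Q\ge0$ during draining, the Fermi factor for filling is at most $e^{-\epsilon_j}$. The remaining cases are controlled by Eq. (14), so

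$$\frac{F_j}{\delta}\le y\int_{\rm trap}Z(\mu)f(\epsilon_j-\mu)\,dt+\Theta'\Big(e^{-\epsilon_j}+\frac{yZ_f}{\Lambda^2}\Big).\tag{15}$$

In the steady state the mean number of exits per period also equals $F_j$, and $\rho_j\ge\bar\rho_j-F_j$ at all times.

The ramp spends a time of at least $1/(m-b)$ in the range $m-1\le\mu\le m$. There $P(Q\le0)\le4yZ(m)$, and for $Q\ge1$ the level empties at a rate of at least $\delta/2$. Therefore

$$F_j\ge\frac{\delta}{2(m-b)}\big[\bar\rho_j-F_j-4yZ(m)\big].$$

Since $m-b\ge1\ge\delta$, this gives

$$\bar\rho_j\le3(m-b)F_j/\delta+4yZ(m).\tag{16}$$

In Eq. (15) substitute $dt=d\mu/(\mu-b)$. For $\mu=m-x<m$,

$$\frac{m-b}{\mu-b}\le e^{\kappa x/2},\qquad Z(\mu)f(\epsilon_j-\mu)\le Z(m)\,e^{m-\epsilon_j}e^{-\kappa x}.$$

This range contributes at most $(2/\kappa)Z(m)e^{m-\epsilon_j}$ to $(m-b)\int Zf\,dt$. The range $\mu>m$ contributes at most $2Z(m)$.

The last term of Eq. (15), multiplied by $m-b\le u$, is at most $CyZ(m)$. This follows from $e^{-\epsilon_j}\le e^{-b}Z(m)\le\Lambda^{-6}Z(m)$ and $u\Theta'\le\Lambda^2$. Equation (16) now becomes

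$$\bar\rho_j\le CyZ(m)\big(1+\kappa^{-1}e^{m-\epsilon_j}\big).\tag{17}$$

### 4.3 The trapping probability

For $\mu_0\le\mu\le\mu_f$ we split the sum $\delta\sum_{\epsilon_j\le W}\bar\rho_jf(\mu-\epsilon_j)$ into three ranges:

- For $\epsilon_j<\mu_0+1$, the bound $\bar\rho_j\le1$ gives $Ce^{\mu_0-\mu}\le CZ(\mu)$.
- For $\mu_0+1\le\epsilon_j\le\mu_f$, Eq. (17) and $\delta\sum_jZ(\epsilon_j)f(\mu-\epsilon_j)\le CZ(\mu)/\kappa$ give $Cy\kappa^{-2}Z(\mu)$.
- For $\mu_f<\epsilon_j\le W$, Eq. (17) gives $Cy(\zeta+\kappa^{-1})Z_f$.

Adding these, we have for an absolute constant $C_1$

$$\delta\sum_{\epsilon_j\le W}\bar\rho_jf(\mu-\epsilon_j)+2yZ_f\le C_1(\kappa^{-2}+\zeta)\,yZ(\mu)\le\tfrac12(b-1)\,yZ(\mu),\tag{18}$$

where we have chosen $C_0=2C_1+1$.

The left side bounds the total flux into $Q=0$ during trapping. By Eq. (14), the term $2yZ_f$ covers both the exits from levels above $W$ and the flux from $Q=-1$.

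Every configuration with $Q=0$ has $M+1$ empty levels. Its filling rate is smallest when these are the highest ones, so the rate is at least

$$\delta\sum_{j=0}^Mf(j\delta-\mu)\ge\int_0^{M\delta}f(\epsilon-\mu)\,d\epsilon\ge\mu-1.\tag{19}$$

Let $r=P(Q{=}0)/Z$. Equations (18) and (19), together with $-\dot Z/Z\le\mu-b$, give

$$\dot r\le-(b-1)(r-y/2).$$

Since $r(0)\le1$, we conclude that $r\le\max(1,y/2)$. This improves the first line of Eq. (14).

### 4.4 The highest levels and the wrong charge states

An electron above $W$ can leave a state with $Q=0$, and the resulting vacancy can be refilled at high energy. To control this feedback we count such electrons and vacancies together, through

$$V=N+\max(-Q,0).$$

Only four kinds of event change $V$:

| Event | Initial charge | Change of $V$ |
|---|---|---|
| entry above $W$ | $Q\ge0$ | $+1$ |
| exit at or below $W$ | $Q\le0$ | $+1$ |
| entry at or below $W$ | $Q\le-1$ | $-1$ |
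| exit above $W$ | $Q\ge1$ | $-1$ |

Let $S$ be the mean number of upward steps per period. It equals the mean number of downward steps.

**Upward steps.** The product $Z(\mu)e^\mu$ increases with $\mu$, and $e^{-\mu_f}\le Z_f$. Counting entries as in Eq. (15), the first row therefore contributes at most $C\Theta'e^{-\zeta}yZ_f$.

For the second row, note that $\mu+u\ge W+\zeta$ throughout the cycle. The Fermi factor for emptying is then at most $e^{-\zeta}e^{\epsilon_j-W}\le2e^{-\zeta}f(\mu_f-\epsilon_j)$. By Eq. (18), this row contributes at most $\Theta'be^{-\zeta}yZ_f$.

Since $b\le u$ and $e^{-\zeta}=\Lambda^{-6}$,

$$S\le C\Lambda^{-4}yZ_f.\tag{20}$$

**Downward steps from $Q\le-1$.** Such a configuration has at least $W/\delta$ empty levels at or below $W$, and each fills at a rate of at least $\delta/2$. As $W\ge1$, we get $\oint P(Q\le-1)\,dt\le2S$. This probability cannot fall by more than a factor of 3 in a time $1/\Lambda$. Hence at all times

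$$P(Q\le-1)\le6\Lambda S.\tag{21}$$

**Downward steps from $Q\ge1$.** Start from any configuration with $Q\ge0$ at $t=0$.

- If $Q\ge1$, no tunneling occurs before $t=2/\Lambda$ with probability at least $e^{-2}$.
- If $Q=0$, Eq. (19) shows that with probability at least $e^{-2}/\Lambda$ the only event before $2/\Lambda$ is one entry, occurring before $1/\Lambda$.

In either of these events, $Q\ge1$ and $N\ge N(0)$ throughout $1/\Lambda<t<2/\Lambda$. Each electron above $W$ then leaves at a rate of at least $\delta/2$. Thus

$$S\ge\frac{\delta e^{-2}}{2\Lambda^2}\,\big\langle N(0)\,\mathbf 1_{Q(0)\ge0}\big\rangle.$$

Configurations with $Q\le-1$ have $\delta V\le\Lambda$, and their probability is bounded by Eq. (21). It follows that $\delta\langle V(0)\rangle\le C\Lambda^2S$. Since $\langle V(t)\rangle\le\langle V(0)\rangle+S$, at all times

$$\delta\langle N\rangle\le C\Lambda^2S.\tag{22}$$

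For large $u$, and hence large $\Lambda$, Eqs. (20)–(22) give the second and third lines of Eq. (14) with $y/2$ in place of $y$. Therefore $y=1$.

The mirror argument bounds $P(Q=1)$ during draining and $P(Q\ge2)$ at all times. Altogether $\mathcal E\le2Z_f+4Z_f/\Lambda^2\le3Z_f$, so

$$\ln\frac1{\mathcal E}\ge(1-\kappa)h-\ln3\ge K-C\big(u^{2/3}+\ln\Lambda\big).$$

This completes the proof of Eq. (4).

## 5. Energy Dependent Couplings

### 5.1 A ramp in the one-electron model

We return to the model behind Eq. (1), with $a>1$, and let the bias vary subject to $\mu\le W$. The available levels are $\epsilon_j=j\delta\ge0$, extending at least up to $W$. Their couplings are

$$\Gamma_j=e^{\alpha(\epsilon_j-W)},\qquad\alpha=\frac{\ln a}{\delta}=\frac{1-\eta}{\eta}.$$

In these units the trapping stage lasts a time $s\propto1/\nu$, and

$$\dot P_j=\Gamma_j\big[P_ef(\epsilon_j-\mu)-P_jf(\mu-\epsilon_j)\big],\qquad P_e=1-\sum_jP_j,\qquad P_e(0)=1.\tag{23}$$

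The trapping error is $P_e(s)$. At the fixed bias $\mu=W$ it falls as $s^{-\eta}$ [2].

Fix any $0<\kappa<1$, and set

$$\ell=\frac{\ln4}{\kappa},\qquad L=(1+\alpha)\ell+\alpha\delta+\ln16,\qquad v=\tfrac14e^{-\alpha(L+\delta)}.$$

Ramp the bias from $\mu_0\ge L$ up to $W$ according to $\dot\mu=ve^{\alpha(\mu-W)}$. The duration satisfies $e^{\alpha(W-\mu_0)}=1+\alpha vs$.

In the variables $z=P_ee^\mu$ and $z_j=P_je^{\epsilon_j}$, Eq. (23) reads

$$\dot z_j=\Gamma_jf(\mu-\epsilon_j)(z-z_j),\qquad \dot z=\dot\mu z-\sum_j\Gamma_jf(\epsilon_j-\mu)(z-z_j).$$

We claim that $z$ never exceeds $Y=e^{\mu_0+\kappa(\mu-\mu_0)}$. Suppose $z\le Y$ up to some instant, with equality at that instant. Since $Y$ increases, every $z_j\le Y$.

Select the level with $L\le\mu-\epsilon_j<L+\delta$. When the bias was $\mu-\ell$, this level had $z_j\le Ye^{-\kappa\ell}=Y/4$. If $\mu-\ell<\mu_0$, we use its initial value zero instead. Since then it has gained at most

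$$\frac Yv\int_{\mu-\ell}^{\mu}e^{-(1+\alpha)(\mu'-\epsilon_j)}d\mu'\le\frac Yv\,e^{-(1+\alpha)(L-\ell)}=\frac Y4.$$

Thus $z_j\le Y/2$. All other terms in the sum for $\dot z$ are nonnegative, so $\dot z/z\le\dot\mu-\Gamma_j/4<0$. Since $\dot Y>0$, no crossing is possible. At the end of the ramp,

$$P_e(s)\le e^{-(1-\kappa)(W-\mu_0)}=(1+\alpha vs)^{-(1-\kappa)\eta/(1-\eta)}.\tag{24}$$

This holds for all $s$ up to the value at which $\mu_0=L$, where the bound has fallen to $e^{-(1-\kappa)(W-L)}$.

### 5.2 A limit on the exponent

Let $\eta>1/2$ and $1\le s\le e^{\alpha W}$, and consider any waveform with $\mu\le W$. Choose the level $k$ with $1/(as)<\Gamma_k\le1/s$.

The levels below $k$ capture at a total rate of at most $\Gamma_k/(a-1)$. Hence $P_e+\sum_{j\ge k}P_j\ge e^{-1/(a-1)}$ throughout the stage.

Each level $j\ge k$ empties at a rate of at least

$$\lambda=\Gamma_kf(W-\epsilon_k)\ge\tfrac12(as)^{-1/(1-\eta)}.$$

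The total filling rate is at most $G=\sum_j\Gamma_jf(\epsilon_j-W)$, which is bounded independently of $W$ because $\alpha<1$. It follows that

$$\dot P_e\ge-(G+\lambda)P_e+\lambda e^{-1/(a-1)}.$$

With $\lambda\le1$ and $P_e(0)=1$,

$$P_e(s)\ge\frac{e^{-1/(a-1)}}{2(G+1)}\,(as)^{-1/(1-\eta)}.\tag{25}$$

For large $W$, the best frequency exponent thus lies between $\eta/(1-\eta)$ and $1/(1-\eta)$. For the value $\eta=0.9$ considered in Ref. [2], it lies between 9 and 10. We have not closed this gap of one unit.

## 6. Conclusion

The power law of the nonequilibrium regime results from holding the bias fixed. With energy independent couplings, a ramp restores exponential accuracy even when the island never relaxes, and Eq. (3) is the best possible leading exponent.

The cost of the hot electrons can be read off for a symmetric device. An equilibrated island at bias $U/2$ has a missed-tunneling exponent $u\theta/2$ and a thermal exponent $u/2$. The optimum without relaxation, $(u/2)(1-e^{-\theta})$, approaches these for small and large $\theta$ respectively. It is never less than 63% of the smaller one. To leading order, the highest frequency compatible with a target error $\mathcal E$ is

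$$\nu_{\max}=\frac{k_BT}{2e^2R}\left\{-\ln\left[1-\frac{2k_BT}{U}\ln\frac1{\mathcal E}\right]\right\}^{-1}.$$

These results concern sequential tunneling with equally spaced levels, and they exclude cotunneling and lifetime broadening. The bound on all waveforms extends to slow inelastic relaxation, but we have proved attainability only without it. The correction of order $u^{2/3}$ has not been optimized and need not be small for present devices. Equation (4) therefore fixes the exponent at large $U/k_BT$, but not the prefactor.
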